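\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\tI}{\widetilde{I}}
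\newcommand{\bC}{\bar{C}}

\begin{document}
\title{One Morava $K$-theory detects stable equivalences of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stable map between classifying spaces of finite groups of $p$-rank at most $r$ is a $p$-adic equivalence as soon as it is a $K(n)$-equivalence for one $n\geq 2r$. The proof combines character maps to heights $0$ and $1$ with an induction through Brauer quotients. We also show that every nonzero stable summand of such a classifying space has positive $K(n)$-Euler characteristic for $n\geq r$, and we find its rate of growth in $n$. No evenness hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction and outline}

Morava $K$-theory sees a finite group mainly through its abelian subgroups. The characters of \cite{HKR} are functions on commuting tuples, and at heights above the $p$-rank no new subgroups enter. The stable homotopy type of $BG$ is organized differently. By \cite{Nis,BF,MP92} it splits at $p$ into indecomposable summands, each of which originates in a $p$-subgroup of $G$, and every nonabelian $p$-group contributes summands of its own. This raises two questions. Does Morava $K$-theory, at a height depending only on the rank, see all of these summands? Does it see whether a stable map between classifying spaces is an equivalence? We answer both in the affirmative.

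For maps induced by group homomorphisms the second question was settled by Benson, Grodal, and Henke \cite{BGH}, in a chromatic version of a theorem of Mislin \cite{Mis}. They show that a homomorphism inducing an isomorphism on height $n$ characters, with $n$ at least the rank, controls $p$-fusion. Their argument is about fusion systems. A general stable map is a linear combination of homomorphisms and transfers, and it need not come from a morphism of fusion systems. In fact the statement with their bound is false for stable maps between summands, as the transfer $B\Sigma_p\to S^0$ shows. Our main result says that twice the rank is enough.

Throughout, $p$ is any prime, suspension spectra are $p$-completed, and the rank of a finite group is the largest rank of an elementary abelian $p$-subgroup.

\begin{theoremA}
Let $G$ and $H$ be finite groups of rank at most $r$, where $r\geq 1$, and let $n\geq 2r$. A map $\Sigma^\infty BG\to\Sigma^\infty BH$ is an equivalence if and only if it is a $K(n)$-equivalence. The same holds for maps between finite wedges of stable summands of such classifying spaces.
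\end{theoremA}

For the first question, write $\chi_n(X)$ for the Euler characteristic of $K(n)^*(X)$, that is, the number of even generators minus the number of odd generators. Kuhn studied the Morava $K$-theory of summands of classifying spaces of abelian groups in \cite{Kuhn}. If $K(n)^*(BG)$ is even for all $n$, then the characters of \cite{HKR} and the harmonicity of suspension spectra \cite{HR} imply that every nonzero summand of $BG$ has $\chi_n>0$ for $n$ at least the rank. Thus the evenness conjecture of Hopkins, Kuhn, and Ravenel would have answered the first question. That conjecture was disproved by Kriz \cite{Kriz}, which leaves room for summands whose even and odd classes cancel at every height. We show that there are none.

\begin{theoremB}
Let $X$ be a nonzero stable summand of $BG_+$. Then $\chi_n(X)>0$ for every positive $n$ that is at least the rank of $G$. If $X$ is indecomposable and originates in $Q$, and if $p^a$ is the largest order of an abelian subgroup of $Q$, then $\chi_n(X)$ is a polynomial in $p^n$ of degree exactly $a$.
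\end{theoremB}

The bound in Theorem B is sharp in every rank. The bound in Theorem A is sharp for $r=1$, and we do not know the best bound for $r\geq2$. The two questions are the stable counterparts of results in \cite{BGH} and \cite{HKR}; we do not know of a printed formulation of them.

Both theorems rest on one algebraic fact. For a $p$-group $L$, let $I_L(G)$ be the $\F_p$-vector space on the conjugacy classes of embeddings of $L$ in $G$. These functors underlie the stable classification of Martino and Priddy \cite{MP95}. We prove that if $A$ is an abelian subgroup of the largest order among all groups in sight, then a map that is an isomorphism on $I_A$ is an isomorphism on $I_L$ for the subgroups $L$ containing $A$. The tool is the Brauer quotient of a permutation module \cite{Bro}.

To apply this we need information modulo $p$, and the characters of \cite{HKR} are rational. From them we only learn that $I_A$ has the same dimension on the source and the target of a $K(n)$-equivalence. Surjectivity modulo $p$ comes from the transchromatic character map of \cite{Sta13}, which we compare with $p$-adic $K$-theory by the method of \cite{BS}.

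Section 2 collects the facts we need about summands, and Section 3 contains the algebraic result. Theorem B is proved in Section 4 and Theorem A in Section 5. The last section gives examples.

\section{Summands of classifying spaces}

The results of this section are standard; see \cite{Nis,BF,MP92,MP95}. We include the short proofs.

\subsection{Recollections}\label{recollections}
For a finite group $G$ put $\B G=(\Sigma^\infty_+BG)^\wedge_p$. For finite $p$-groups $P$ and $P'$, let $\A(P,P')$ be the free $\Z_p$-module on the conjugacy classes $[K,\psi]$ of pairs consisting of a subgroup $K\leq P$ and a homomorphism $\psi\colon K\to P'$. Send $[K,\psi]$ to the transfer $\B P\to\B K$ followed by $\B\psi$. The Segal conjecture \cite{Car,LMM} says that this gives an isomorphism
\[
\A(P,P')\cong[\B P,\B P'].
\]
Composition is given by the double coset formula. Writing $c_x(y)=xyx^{-1}$, for a homomorphism $\phi\colon L\to P$ it reads
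\begin{equation}\label{doublecoset}
[K,\psi]\circ[L,\phi]=\sum_{x\in\phi(L)\backslash P/K}[\phi^{-1}(xKx^{-1}),\ \psi c_x^{-1}\phi].
\end{equation}

Let $\cS$ be the homotopy category of retracts of finite wedges of the spectra $\B P$, and let $\cS_r$ be the full subcategory obtained by using only groups of rank at most $r$. If $G$ has rank at most $r$, the transfer to a Sylow subgroup shows that $\B G$ lies in $\cS_r$. So does its summand $(\Sigma^\infty BG)^\wedge_p$.

A $\Z_p$-linear functor from the spectra $\B P$ to modules extends uniquely to $\cS$, and so does a natural transformation. We write $T(P)$ for the value of such a functor $T$ at $\B P$.

Endomorphism rings in $\cS$ are finite $\Z_p$-algebras and idempotents split. Hence every object is a finite wedge of indecomposables, and these have local endomorphism rings. We will often use the following consequence: if a sum of endomorphisms of an indecomposable is invertible, then one of the terms is invertible. For instance, an indecomposable object of $\cS_r$ is a retract of a single $\B P$ with $P$ of rank at most $r$.

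\subsection{Embeddings}
Fix a finite $p$-group $L$. By the double coset formula, the span of the classes $[K,\phi]\in\A(L,P)$ with $|\phi(K)|<|L|$ is a subfunctor of $\A(L,-)$.

\begin{definition}
Let $\tI_L$ be the quotient of $\A(L,-)$ by this subfunctor, and let $I_L=\tI_L/p$.
\end{definition}

The module $\tI_L(P)$ is free on the set $\Inj(L,P)/P$ of conjugacy classes of injective homomorphisms. By \eqref{doublecoset}, the functoriality is
\begin{equation}\label{action}
[K,\psi]\cdot[\phi]=\sum_{xK\in(P/K)^{\phi(L)}}[\psi c_x^{-1}\phi],
\end{equation}
where terms that are not injective are dropped. The group $\Out(L)$ acts naturally on $\tI_L$ by precomposition.

\begin{definition}
An origin of an indecomposable $Z\in\cS$ is a $p$-group $Q$ of least order such that $Z$ is a retract of $\B Q$.
\end{definition}

\begin{lemma}\label{origin}
Let $Z$ be indecomposable with origin $Q$.
\begin{enumerate}
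\item If $Z$ is a retract of $\B P$, then $Q$ embeds in $P$. In particular, $Q$ is unique up to isomorphism.
\item The vector space $I_Q(Z)$ is nonzero.
\item If $Z'$ is a retract of $\B Q$, then every $\Out(Q)$-equivariant map $I_Q(Z)\to I_Q(Z')$ is induced by a map $Z\to Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor the identity of $Z$ as
\[
Z\xrightarrow{\ i\ }\B Q\xrightarrow{\ u\ }\B P\xrightarrow{\ q\ }Z
\]
and expand $u=\sum\lambda_{K,\phi}[K,\phi]$. One of the maps $\lambda_{K,\phi}\,q[K,\phi]i$ is invertible. For this term $\lambda_{K,\phi}$ is a unit and $Z$ is a retract of $\B\phi(K)$. By minimality, $K=Q$ and $\phi$ is injective. This proves (1).

Now take $P=Q$ and let $u$ be the idempotent defining $Z$. We have just seen that $u$ has a unit coefficient at some automorphism. Thus $u\cdot[\mathrm{id}]$ is nonzero in $I_Q(Q)$, which proves (2).

Finally, $I_Q(Q)$ is the free right $\F_p[\Out(Q)]$-module on $[\mathrm{id}]$. Its endomorphisms are the left multiplications, and these are induced by linear combinations of automorphisms of $Q$. Passing to retracts gives (3).
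\end{proof}

\section{Ascent from abelian subgroups}

The goal of this section is to recover $I_L$ from $I_A$ when $A\leq L$ is an abelian subgroup of maximal order.

\begin{definition}
Let $A$ be a finite abelian $p$-group. A finite $p$-group is $A$-small if it has no abelian subgroup of order greater than $|A|$. An object of $\cS$ is $A$-small if it is a retract of a finite wedge of spectra $\B P$ with each $P$ being $A$-small.
\end{definition}

Every embedding of $A$ in an $A$-small group $P$ has image a maximal abelian subgroup, and this subgroup is its own centralizer. Consequently, if $A\leq L$ and $\phi\colon L\to P$ is injective, then
\begin{equation}\label{centric}
C_P(\phi(L))=\phi(Z(L)).
\end{equation}

\begin{proposition}\label{ascent}
Let $f$ be a map between $A$-small objects such that $I_A(f)$ is an isomorphism. Then $I_Q(f)$ is an isomorphism for every $A$-small group $Q$ containing $A$.
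\end{proposition}

\begin{proof}
There is a chain of subgroups from $A$ to $Q$, each normal of index $p$ in the next. So let $A\leq L\lhd L'\leq Q$ with $[L':L]=p$, and assume that $I_L(f)$ is an isomorphism. We show that $I_{L'}(f)$ is one. All functors are restricted to $A$-small objects, and $P$ denotes an $A$-small group.

Choose $g\in L'\smallsetminus L$ and let $\gamma$ be the automorphism $c_g$ of $L$. It is not inner, because $C_{L'}(L)\leq L$ by \eqref{centric}. So $\gamma$ generates a subgroup $W$ of order $p$ in $\Out(L)$. For an $\F_p[W]$-module $M$, let
\[
\Br(M)=M^W/(1+\gamma+\dots+\gamma^{p-1})M.
\]
The space $\Br I_L(P)$ has as a basis the classes $[\phi]$ fixed by $W$. The map $\Br I_L(f)$ is an isomorphism.

\emph{Step 1: a partition of the fixed classes.} Write $D=Z(L)$ and $N(y)=y\gamma(y)\cdots\gamma^{p-1}(y)$ for $y\in D$. Suppose that $[\phi]$ is fixed, so that $\phi\gamma=c_x\phi$ for some $x\in P$. The elements $x^p$ and $\phi(g^p)$ induce the same automorphism of $\phi(L)$. By \eqref{centric},
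\[
x^p=\phi(g^pz)\qquad\text{for some } z\in D.
\]
Since $x$ commutes with $x^p$, the element $z$ is fixed by $\gamma$. By \eqref{centric} again, the other choices for $x$ are the elements $x\phi(y)$ with $y\in D$, and such a choice replaces $z$ by $zN(y)$. Conjugating $\phi$ has no effect on $z$. We obtain an invariant of $[\phi]$ in $D^\gamma/N(D)$, which we call its type.

For $z\in D^\gamma$, let $L_z$ be the extension of $L$ of index $p$ generated by an element $g_z$ that acts on $L$ by $\gamma$ and satisfies $g_z^p=g^pz$. It exists because $\gamma$ fixes $g^pz$ and $\gamma^p=c_{g^pz}$. Note that $L_1=L'$. By construction, an embedding $\phi$ of $L$ extends to $L_z$ if and only if $[\phi]$ is fixed and has type $[z]$. Every such extension is injective. Indeed, a nontrivial kernel would be a normal complement to $L$ in $L_z$, and then $\gamma$ would be inner.

\emph{Step 2: the partition is natural.} Restriction to $L$ gives a natural map $\A(L_z,P)\to I_L(P)$. It lands in the $W$-invariants, because $\gamma$ is induced by an inner automorphism of $L_z$. By \eqref{doublecoset}, it sends $[K,\psi]$ to zero unless $L\leq K$ and $\psi$ is injective on $L$. If $K=L$, the image is the sum of the $p$ translates of $[\psi]$ under $W$, which vanishes in $\Br I_L(P)$. If $K=L_z$ and $\psi$ is injective on $L$, then $\psi$ is injective. Hence restriction induces a natural transformation
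\[
\rho_z\colon I_{L_z}\longrightarrow\Br I_L,\qquad[\psi]\longmapsto[\psi|_L].
\]
Its image is the span of the classes of type $[z]$. Thus $\Br I_L$ is the direct sum of the subfunctors $\operatorname{im}\rho_z$, indexed by $D^\gamma/N(D)$. It follows that $f$ induces an isomorphism on $\operatorname{im}\rho_1$.

\emph{Step 3: the fibers of $\rho_1$.} Let $T$ be the group of automorphisms of $L'$ that restrict to the identity on $L$. For $\tau\in T$, the element $g^{-1}\tau(g)$ centralizes $L$ and so lies in $D$. This defines an injective homomorphism $T\to D$. Therefore the image $\bar T$ of $T$ in $\Out(L')$ is a $p$-group.

The action of $\bar T$ on $\Inj(L',P)/P$ is free. To see this, suppose that $\psi\tau=c_x\psi$. Then $x$ centralizes $\psi(L)$, so $x\in\psi(D)$ and $\tau$ is inner.

The orbits of $\bar T$ are the fibers of restriction to $L$. To see this, suppose that $\psi_1$ and $\psi_2$ have conjugate restrictions. We may assume that the restrictions are equal. Then $\psi_1(g)^{-1}\psi_2(g)$ lies in $\psi_1(D)$ by \eqref{centric}. So the two embeddings have the same image, and $\psi_1^{-1}\psi_2\in T$.

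We conclude that $I_{L'}(P)$ is a free module over the local ring $\F_p[\bar T]$ and that $\rho_1$ identifies its coinvariants with $\operatorname{im}\rho_1$. Both statements pass to wedges and retracts. So $I_{L'}(f)$ is a map of finite free modules over a local ring which is an isomorphism modulo the maximal ideal. It is therefore an isomorphism.
\end{proof}

The proposition allows us to remove summands from a map one at a time.

\begin{lemma}\label{cancel}
Let $f\colon X\to Y$ be a map in $\cS$ with $X\vee Y\neq0$. Among all abelian subgroups of the origins of indecomposable summands of $X\vee Y$, let $A$ be one of maximal order. Then $X$ and $Y$ are $A$-small. If $I_A(f)$ is an isomorphism, then $f$ is isomorphic to $\mathrm{id}_Z\vee f'$ for some indecomposable $Z$ and some map $f'$.
\end{lemma}

\begin{proof}
The first claim is clear. Decompose $X$ and $Y$ into indecomposables. Among the origins that contain a copy of $A$, choose one, $Q$, of maximal order. By Proposition \ref{ascent}, $I_Q(f)$ is an isomorphism.

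If a summand with origin $Q'$ has nonzero $I_Q$, then $Q$ embeds in $Q'$, so $Q'\cong Q$ by maximality. Conversely, summands with origin $Q$ have nonzero $I_Q$ by Lemma \ref{origin}(2). Since $I_Q(f)$ is an isomorphism, $X$ has a summand $Z$ with origin $Q$. By Lemma \ref{origin}(3), there is a map $g\colon Y\to X$ with $I_Q(g)=I_Q(f)^{-1}$.

The component $Z\to Z$ of $gf$ induces the identity on the nonzero finite vector space $I_Q(Z)$. A nonunit of the local ring $\End(Z)$ would act nilpotently, so this component is invertible. It is a sum of composites $Z\to Z'\to Z$ over the summands $Z'$ of $Y$, and one of them is invertible. The corresponding component $Z\to Z'$ of $f$ is a split monomorphism into an indecomposable, hence an equivalence. Row and column operations now put $f$ in the required form.
\end{proof}

Induction on the number of summands gives a stable analogue of the fact that abelian subgroups control fusion \cite{BGH}.

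\begin{corollary}\label{abelian}
A map $f$ in $\cS$ is an equivalence if and only if $I_A(f)$ is an isomorphism for every finite abelian $p$-group $A$.
\end{corollary}

\section{A short digression on Euler characteristics}

We pause to prove Theorem B, which needs only characters of height $0$. Let $E_n$ be Morava $E$-theory at a height $n\geq1$. Define a functor on $\cS$ by
\[
U_n(P)=\Z_p[\Hom(\Z_p^n,P)/P],
\]
with functoriality given by formula \eqref{action} and no terms dropped. The group $GL_n(\Z_p)$ acts naturally on $U_n$. Theorems C and D of \cite{HKR} compute rational $E_n$-cohomology and its transfers, and they can be stated as follows.

\begin{theorem}[\cite{HKR}]\label{hkr}
For $X\in\cS$, the $E_n^*$-module $E_n^*(X)$ is finitely generated. There is a faithfully flat $p^{-1}E_n^*$-algebra $C_0^*$, concentrated in even degrees, and a natural isomorphism
\[
C_0^*\otimes_{E_n^*}E_n^*(X)\cong\Hom_{\Z_p}(U_n(X),C_0^*).
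\]
\end{theorem}

For a finite abelian $p$-group $A$, let $d(A)$ be its minimal number of generators. The number of open subgroups of $\Z_p^n$ with quotient isomorphic to $A$ is
\[
s_n(A)=\frac{|A|^n}{|\Aut(A)|}\prod_{i=0}^{d(A)-1}(1-p^{i-n}).
\]
This is a polynomial in $p^n$ of degree $\log_p|A|$ with positive leading coefficient. Its value is positive exactly when $n\geq d(A)$.

\begin{lemma}\label{euler}
For $X\in\cS$ we have
\[
\chi_n(X)=\sum_A s_n(A)\dim I_A(X),
\]
where $A$ runs over the isomorphism classes of finite abelian $p$-groups.
\end{lemma}

\begin{proof}
The ring $E_n^0$ is regular local; call its residue field $k$. A finitely generated $E_n^0$-module $M$ has a finite free resolution, so
\[
\sum_i(-1)^i\dim_k\operatorname{Tor}_i(M,k)=\rank M.
\]
The K\"unneth spectral sequence for reduction to $k$ therefore gives $\chi_n(X)=\rank E_n^0(X)-\rank E_n^1(X)$. By Theorem \ref{hkr}, this is the rank of $U_n(X)$.

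Filter $U_n(P)$ by the order of the image of a homomorphism $\Z_p^n\to P$. By \eqref{action} this filtration is natural. Its associated graded is the sum of the functors $\tI_{\Z_p^n/N}$ over all open subgroups $N$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $X$ is indecomposable. Let $Q$ be its origin and let $A\leq Q$ be an abelian subgroup of maximal order $p^a$. By Lemma \ref{origin}(1), $Q$ embeds in $G$, so $d(A)$ is at most the rank of $G$.

Suppose that $I_A(X)=0$. Proposition \ref{ascent}, applied to $0\to X$, then gives $I_Q(X)=0$, which contradicts Lemma \ref{origin}(2). So $I_A(X)\neq0$. All terms in Lemma \ref{euler} are nonnegative, and the term for $A$ is positive when $n\geq d(A)$. Abelian groups of order greater than $p^a$ do not embed in $Q$ and contribute nothing. Hence the degree is exactly $a$.
\end{proof}

For self-maps this already gives a better bound than Theorem A.

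\begin{corollary}\label{selfmaps}
Let $f$ be a self-map of $X\in\cS_r$ and let $n\geq\max(r,1)$. If $f$ is a $K(n)$-equivalence, then it is an equivalence. If $K(n)^*(f)$ is nilpotent, then the powers of $f$ tend $p$-adically to zero.
\end{corollary}

\begin{proof}
Fitting's lemma in the finite $\Z_p$-algebra $\End(X)$ gives an $f$-invariant splitting $X=X'\vee X''$, where $f$ is invertible on $X'$ and its powers tend to zero on $X''$. Under the first hypothesis $X''$ is $K(n)$-acyclic, and under the second $X'$ is. By Theorem B, a $K(n)$-acyclic object of $\cS_r$ is zero.
\end{proof}

\section{From $K(n)$-equivalences to equivalences}

In this section we show that a $K(n)$-equivalence between $A$-small objects induces an isomorphism on $I_A$ when $n$ is large enough. We treat dimensions first and surjectivity second.

\subsection{Characters at height $0$}
A $K(n)$-equivalence is a rational isomorphism on $U_n$, but a filtered isomorphism need not be an isomorphism on the associated graded. We use the action of $GL_n(\Z_p)$ to isolate the top layer. This is the only place where the factor $2$ in Theorem A is needed.

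\begin{proposition}\label{dimension}
Let $f\colon X\to Y$ be a $K(n)$-equivalence between $A$-small objects, where $n\geq\max(2d(A),1)$. Then $\dim I_A(X)=\dim I_A(Y)$.
\end{proposition}

\begin{proof}
Since $E_n$ is $K(n)$-local, $E_n^*(f)$ is an isomorphism. By Theorem \ref{hkr}, the map $\bar\Q_p\otimes U_n(f)$ is an isomorphism of representations of $GL_n(\Z_p)$. These representations factor through a finite quotient.

Write $\Z_p^n=\Lambda_1\oplus\Lambda_2$, where $\Lambda_2$ has a basis $e_1,\dots,e_d$ with $d=d(A)$. The rank of $\Lambda_1$ is at least $d$, so there is a surjection $\pi\colon\Lambda_1\to A$. Choose characters $\theta_1,\dots,\theta_d\colon A\to\bar\Q_p^\times$ with trivial common kernel. The group $M=\Hom(\Lambda_2,\Lambda_1)$ embeds in $GL_n(\Z_p)$ as the group of shears $(x,y)\mapsto(x+m(y),y)$. Consider its character
\[
\omega(m)=\prod_{j=1}^d\theta_j(\pi m(e_j)).
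\]
We claim that the $\omega$-eigenspace of $\bar\Q_p\otimes U_n$ is naturally isomorphic to $\bar\Q_p\otimes\tI_A$ on $A$-small objects. This implies the proposition.

Let $P$ be $A$-small, and write a homomorphism $\Z_p^n\to P$ as a pair $(\alpha_1,\alpha_2)$. Let $V(P)\subset U_n(P)$ be the span of the classes with $\ker\alpha_1\not\subset\ker\pi$. Kernels can only grow under \eqref{action}, so $V$ is a subfunctor, and it is stable under $M$. The class of $(\alpha_1,\alpha_2)$ is fixed by $\Hom(\Lambda_2,\ker\alpha_1)$, and $\omega$ is trivial on this subgroup only if $\ker\alpha_1\subset\ker\pi$. Hence $\omega$ does not occur in $\bar\Q_p\otimes V(P)$.

If $\ker\alpha_1\subset\ker\pi$, then equality holds because $P$ is $A$-small. Thus $\alpha_1=\phi\pi$ for an embedding $\phi$ of $A$. By \eqref{centric}, $\alpha_2=\phi\beta$ for a unique $\beta\colon\Lambda_2\to A$. In particular, the image of $(\alpha_1,\alpha_2)$ is $\phi(A)$. Comparing with \eqref{action}, we get a natural isomorphism
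\[
U_n/V\cong\tI_A\otimes\Z_p[\Hom(\Lambda_2,A)].
\]
The group $M$ acts on the second factor by translation, through its quotient $\Hom(\Lambda_2,A)$. The character $\omega$ factors through this quotient and occurs once in its regular representation. This proves the claim.
\end{proof}

\subsection{Characters at height $1$}
Let $KU$ denote $p$-adic $K$-theory. For a finite $p$-group $P$, put
\[
\cL^hBP=\operatorname{Map}(B\Z_p^h,BP)\simeq\coprod_{[\alpha\colon\Z_p^h\to P]}BC_P(\operatorname{im}\alpha),
\qquad F_h(P)=KU^0(\cL^hBP).
\]
By \cite{Ati}, $F_h(P)$ is a finite free $\Z_p$-module and the odd $K$-theory of $\cL^hBP$ vanishes. For $K\leq P$, the map $\cL^hBK\to\cL^hBP$ is a finite covering whose fiber over $\alpha$ is the $C_P(\operatorname{im}\alpha)$-set $(P/K)^{\operatorname{im}\alpha}$. Since $\cL^h$ preserves homotopy pullbacks, pullback and transfer make $F_h$ a contravariant functor on $\cS$.

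The following theorem is due to Stapleton \cite{Sta13}. For compatibility with transfers, and for this spectral formulation, see \cite{Sta15}, \cite{Lur}, and \cite[Theorem A]{BM}.

\begin{theorem}\label{transchromatic}
For $n\geq2$ there is a nonzero $K(1)$-local commutative $E_n$-algebra $C$, together with equivalences of $C$-modules
\[
L_{K(1)}(C\wedge_{E_n}E_n^{BP})\simeq C^{\cL^{n-1}BP}
\]
that are compatible with homomorphisms and with transfers.
\end{theorem}

\begin{corollary}\label{ktheory}
If $f$ is a $K(n)$-equivalence in $\cS$ and $n\geq2$, then $F_{n-1}(f)$ is an isomorphism modulo $p$.
\end{corollary}

\begin{proof}
We use the ring $\bC=L_{K(1)}(C\wedge KU)$ and the duality argument of \cite[Sections 5 and 6]{BS}. The ring $\bC$ is nonzero by the K\"unneth theorem for $K(1)$. As it is $K(1)$-local, $p$ is not a unit in $\pi_0\bC$.

Classifying spaces of finite groups are $K(1)$-locally dualizable \cite[Corollary 8.7]{HS}. Their cochains therefore commute with $K(1)$-local base change along $C\to\bC$ and along $KU\to\bC$. Combined with Theorem \ref{transchromatic} and the freeness of $F_{n-1}(P)$, this gives
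\[
\pi_0L_{K(1)}(\bC\wedge_{E_n}E_n^{BP})\cong\pi_0\bC^{\cL^{n-1}BP}\cong\pi_0\bC\otimes_{\Z_p}F_{n-1}(P).
\]
These isomorphisms are compatible with homomorphisms and transfers, so they extend naturally over $\cS$. The functor on the left inverts $K(n)$-equivalences. Thus $F_{n-1}(f)$ becomes invertible over the nonzero $\F_p$-algebra $\pi_0\bC/p$, and hence over $\F_p$.
\end{proof}

\begin{proposition}\label{surjective}
Let $f$ be a $K(n)$-equivalence between $A$-small objects, where $n\geq\max(d(A)+1,2)$. Then $I_A(f)$ is surjective.
\end{proposition}

\begin{proof}
Put $h=n-1$ and choose a surjection $\pi\colon\Z_p^h\to A$. For an $A$-small group $P$, let $F_\pi(P)\subset F_h(P)$ consist of the classes supported on the components $[\alpha]$ with $\ker\alpha=\ker\pi$. These are the components $[\phi\pi]$ with $[\phi]\in\Inj(A,P)/P$. By \eqref{centric}, $\phi$ identifies such a component with $BA$. Hence
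\begin{equation}\label{top}
F_\pi(P)\cong\Hom_{\Z_p}(\tI_A(P),KU^0(BA)).
\end{equation}

We check that $F_\pi$ is a subfunctor and that \eqref{top} is natural. Let $[K,\psi]\in\A(P,P')$, with both groups $A$-small, and let $u\in F_\pi(P')$. The value of $[K,\psi]^*u$ on a component $[\alpha]$ depends only on the values of $u$ on the components $[\psi c_x^{-1}\alpha]$, where $xK\in(P/K)^{\operatorname{im}\alpha}$. The kernels of these homomorphisms contain $\ker\alpha$. So the value is zero unless $\ker\alpha\subset\ker\pi$, and then the two kernels are equal because $P$ is $A$-small.

Now let $\alpha=\phi\pi$. Its centralizer $\phi(A)$ acts trivially on $(P/K)^{\phi(A)}$. Thus the covering $\cL^hBK\to\cL^hBP$ is trivial over this component, and the transfer is the sum over the sheets. On the sheet $xK$, which is a copy of $BA$, the map to $\cL^hBP'$ is induced by $\psi c_x^{-1}\phi$. If this homomorphism is not injective, the sheet contributes zero. Otherwise it contributes the value of $u$ at $[\psi c_x^{-1}\phi]$ under \eqref{top}. This is dual to \eqref{action}, as required.

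The inclusion $F_\pi(P)\subset F_h(P)$ splits as a map of $\Z_p$-modules, so $F_\pi/p$ is a subfunctor of $F_h/p$. By Corollary \ref{ktheory}, $F_\pi(f)$ is injective modulo $p$. Since $KU^0(BA)$ is nonzero and free, \eqref{top} shows that $I_A(f)$ is surjective.
\end{proof}

We can now prove Theorem A, in the following form.

\begin{theorem}\label{main}
Let $r\geq1$ and $n\geq2r$. Every $K(n)$-equivalence $f\colon X\to Y$ in $\cS_r$ is an equivalence.
\end{theorem}

\begin{proof}
We use induction on the number of indecomposable summands of $X\vee Y$. If there are none, there is nothing to prove. Otherwise choose $A$ as in Lemma \ref{cancel}. By Lemma \ref{origin}(1), all the origins have rank at most $r$, so $d(A)\leq r$. Since $n\geq2r\geq r+1$, Propositions \ref{dimension} and \ref{surjective} both apply. They show that $I_A(f)$ is a surjection between vector spaces of the same finite dimension.

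By Lemma \ref{cancel}, $f$ is isomorphic to $\mathrm{id}_Z\vee f'$ with $Z$ indecomposable. The map $f'$ is a $K(n)$-equivalence in $\cS_r$ with fewer summands, so it is an equivalence.
\end{proof}

\section{Examples}

The results apply to all objects of $\cS_r$. Besides classifying spaces of finite groups, these include the classifying spectra of saturated fusion systems on $p$-groups of rank at most $r$, which are summands by \cite{Rag}. In particular, a stable map between two such spectra that is an isomorphism on $K(2r)$-cohomology is an isomorphism on mod $p$ cohomology.

\begin{example}
Let $p$ be odd and let $Q$ be the group of upper unitriangular matrices in $GL_4(\F_p)$. Its Morava $K$-theory is not always even \cite{Kriz,KL}. It has rank $4$, and its largest abelian subgroups have order $p^4$. By Theorem B, every indecomposable summand originating in $Q$ has an Euler characteristic that is a quartic polynomial in $p^n$ and is positive for $n\geq4$.
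\end{example}

\begin{example}
The Steinberg summand $L(r)$ of $B(\Z/p)^r$ \cite{MiP} is nonzero and is $K(n)$-acyclic for $n<r$ \cite{Wel}. So the bounds in Theorem B and Corollary \ref{selfmaps} cannot be lowered. The map $0\to L(r)$ shows that the bound in Theorem A must be at least $r$.
\end{example}

\begin{example}
The transfer from $\Sigma_p$ to $\Sigma_{p-1}$ gives a map $(\Sigma^\infty B\Sigma_p)^\wedge_p\to(S^0)^\wedge_p$ in $\cS_1$. In $K$-theory it sends $1$ to the class of the permutation representation minus $p$, which generates $\widetilde{KU}{}^0(B\Sigma_p)\cong\Z_p$. It is therefore a $K(1)$-equivalence, but it is not an equivalence. So Theorem \ref{main} is sharp for $r=1$, and Corollary \ref{selfmaps} does not extend to maps between different spectra.
\end{example}

\begin{example}
Elementary abelian groups are not enough in Corollary \ref{abelian}. The map $\B\Z/p\to\B\Z/p^2$ is an isomorphism on $I_A$ for every elementary abelian $A$. These functors can even vanish on a nonzero summand. At $p=2$, let $\sigma$ be an automorphism of order $3$ of the quaternion group $Q_8$. The idempotent $1-\frac13(1+\sigma+\sigma^2)$ is nonzero. It acts as zero on $I_A(Q_8)$ for every elementary abelian $A$, because $\sigma$ fixes the unique involution.
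\end{example}

For $r\geq2$, the least height at which Theorem \ref{main} holds lies between $r$ and $2r$. Proposition \ref{surjective} already applies at height $r+1$. To reach that height one would need to prove the equality of dimensions in Proposition \ref{dimension} by another method.

\end{document}
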